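\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{A Short Classification of Hyper-K\"ahler Fourfolds\\
Fibered by Elliptic Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamenova proved that a projective hyper-K\"ahler fourfold fibered by products
of two elliptic curves, with a section and under certain genericity
conditions, is birational to the Hilbert square of an elliptic K3 surface.
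We give a short proof which needs only one of these conditions. We show that
the cotangent bundle of the base is the direct image of a line bundle on a
double plane, and deduce the theorem from its Chern classes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The higher dimensional counterpart of an elliptic K3 surface is a projective
hyper-K\"ahler manifold with a fibration. Matsushita \cite{Mat1} showed that
the general fiber is an Abelian variety of half the dimension, and Hwang
\cite{Hw} showed that the base, if smooth, is a projective space. In
dimension four one is thus led to families of Abelian surfaces over $\PP^2$.

A principally polarized Abelian surface is either the Jacobian of a curve of
genus two or a product of two elliptic curves. For Jacobians there is the
following classification.

\begin{thm}[Markushevich, \cite{Mar}]
If the compactified relative Jacobian of a family of genus two curves over
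$\PP^2$ is an irreducible holomorphic symplectic fourfold, then it is
birational to $\Hilb^2(S)$, where the K3 surface $S$ is a double plane
branched along a sextic.
\end{thm}

Products were treated by Kamenova \cite{Ka}. Here the two factors of the
fiber form a single family of elliptic curves over a double cover of
$\PP^2$. The basic example is $\Hilb^2(S)$ for an elliptic K3 surface
$S\to\PP^1$, where the double cover is
$\PP^1\times\PP^1\to\operatorname{Sym}^2\PP^1=\PP^2$. The purpose of this
note is to give a short proof of her theorem, in the following form.

\begin{thm}\label{main}
Let $\bar V$ be a normal surface and $f:\bar V\to\PP^2$ a double cover, with
branch curve $D$ and covering involution $i$. Let $\cE$ be a projective
variety and $\pi:\cE\dashrightarrow\bar V$ a rational elliptic fibration with
a section $\sigma$ and discriminant locus $G$. Write $i_\cE$ for the
involution of $\cE\times_{\bar V}i^*\cE$ which covers $i$ and exchanges the
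factors. Suppose that
\begin{enumerate}
\item[$(*)$] no singular point of $D$ lies on $f(G)$.
\end{enumerate}
If $(\cE\times_{\bar V}i^*\cE)/i_\cE$ is birational over $\PP^2$ to an
Abelian fibration $p:X\to\PP^2$ with a section $\tau$, where $X$ is a
projective hyper-K\"ahler manifold, then $\bar V\cong\PP^1\times\PP^1$, and
there is a projective elliptic K3 surface $S$ with a section such that $X$ is
birational to $\Hilb^2(S)$.
\end{thm}

The theorem of \cite{Ka} has the same conclusion and two further hypotheses:
that the fiber over a general point of $G$ be irreducible and semistable, and
that $G\cap i(G)$ be finite. We use neither of them.

The proof in \cite{Ka} compares canonical bundles over a general line and
finds that $(\deg D,\deg f(G))$ is $(2,24)$ or $(4,12)$. These cases are then
subdivided according to the singularities of $D$ and the distribution of the
singular fibers, and the unwanted ones are excluded by constructing
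rationally connected threefolds in $X$. We keep the whole normal bundle of
the section, and not only its determinant. This gives
\[
f_*\cO_{\bar V}(-\Lambda)\cong\Omega_{\PP^2},
\]
where $\Lambda$ is the class of the Hodge bundle of $\pi$. The first Chern
class recovers Kamenova's degree relation. The second Chern class replaces
the case analysis: it forces $\bar V$ to be a smooth quadric and $\Lambda$ to
have bidegree $(2,0)$. The Weierstrass coefficients of $\pi$ then depend on
one variable only, and they define $S$. The final passage to $S\times S$ is
the same as in \cite{Ka}.

Several of the ingredients have a history. The identification of the Lie
algebras of the fibers with the cotangent spaces of the base is classical; it
underlies \cite{Mar}, and a cohomological form of it is proved in
\cite{Mat2}. Step~1 below contains a simple case of the relation between
Lagrangian fibrations and N\'eron models studied by Kim \cite{Ki} and by
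Kamenova and Verbitsky \cite{KV}; we prove this case directly. The
description of rank two bundles on $\PP^2$ as direct images of line bundles
on double planes is due to Schwarzenberger \cite{Sc}.

\section{Preliminaries}

All varieties are defined over $\CC$.

\begin{defn}
By a \emph{hyper-K\"ahler manifold} we mean a simply connected compact
K\"ahler manifold $X$ whose holomorphic two-forms are the multiples of one
symplectic form $\omega$. If $\dim X=2n$, an \emph{Abelian fibration} on $X$
is a surjective morphism $X\to\PP^n$ whose general fiber is an Abelian
variety.
\end{defn}

\begin{defn}\label{disc}
The \emph{discriminant locus} $G$ of an elliptic fibration
$\pi:\cE\dashrightarrow\bar V$ is the complement of the largest open subset
of $\bar V$ over which $\pi$ (made into a morphism by passing to its graph)
is a smooth proper family of curves of genus one.
\end{defn}

Thus $(*)$ says that $\pi$ is smooth over the points lying above the singular
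points of $D$. It is used in this sense in \cite{Ka} too, where the
degenerate fibers along a curve through such a point are counted by
intersecting the curve with $G$.

Next we recall the standard facts on N\'eron models that we need. Let $R$ be
a Dedekind domain containing $\CC$, with fraction field $K$. Every Abelian
variety $A$ over $K$ has a \emph{N\'eron model} $\cN$. This is a smooth
separated group scheme of finite type over $R$, with generic fiber $A$, such
that for every smooth $R$-scheme $Y$ each $K$-morphism $Y_K\to A$ extends
uniquely to an $R$-morphism $Y\to\cN$. Its formation commutes with
localization, and an Abelian scheme is the N\'eron model of its generic fiber
\cite[Chapter 1]{BLR}. The Lie algebra
\[
\Lie\cN=\ker\bigl(\cN(R[\varepsilon])\to\cN(R)\bigr),\qquad\varepsilon^2=0,
\]
is an $R$-lattice in $\Lie A$. We write $\Res$ for Weil restriction.

\begin{thm}[{\cite[Proposition 7.6/6]{BLR}}]\label{res}
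Let $R'$ be the integral closure of $R$ in a finite extension $K'$ of $K$,
and let $\cN'$ be the N\'eron model over $R'$ of an Abelian variety $A'$ over
$K'$. Then $\cN=\Res_{R'/R}\cN'$ is the N\'eron model of $\Res_{K'/K}A'$.
\end{thm}

By the definition of Weil restriction, $\cN(B)=\cN'(B\otimes_RR')$ for every
$R$-algebra $B$. Taking $B=R[\varepsilon]$ and $B=R$, we see that
$\Lie\cN=\Lie\cN'$ as $R$-modules.

\begin{defn}\label{lambda}
Let $Y$ be a normal variety and let $E:\ y^2=x^3+ax+b$ be an elliptic curve
over $\CC(Y)$. The \emph{Hodge divisor} of this equation is the smallest Weil
divisor $\Lambda$ on $Y$ such that
\[
\dv(a)+4\Lambda\ge0\qquad\text{and}\qquad\dv(b)+6\Lambda\ge0.
\]
If $a$ or $b$ is zero, the corresponding condition is omitted.
\end{defn}

The divisor $12\Lambda+\dv(4a^3+27b^2)$ is effective, so $12\Lambda$ is
linearly equivalent to an effective divisor. Rescaling the equation by
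$(a,b)\mapsto(u^4a,u^6b)$, with $u\in\CC(Y)^*$, does not change $E$ and
replaces $\Lambda$ by $\Lambda-\dv(u)$. If a prime divisor has local equation
$t$ and coefficient $n$ in $\Lambda$, then the substitution $x'=t^{2n}x$,
$y'=t^{3n}y$ produces a minimal Weierstrass equation at its generic point.

\begin{thm}[{\cite[Section IV.9]{Si}, \cite[Lecture III]{Mi}}]\label{weier}
In this notation the following hold.
\begin{enumerate}
\item[\rm(1)] Over the local ring of a prime divisor, the smooth locus of a
minimal Weierstrass model is the identity component of the N\'eron model of
$E$. In particular, $dx'/y'=t^{-n}\,dx/y$ generates the invariant
differentials of the N\'eron model.
\item[\rm(2)] If $Y=\PP^1$ and $\deg\Lambda=2$, then the relatively minimal
smooth projective elliptic surface with generic fiber $E$ is a K3 surface.
\end{enumerate}
\end{thm}

Let $\partial\in\Lie E$ be the vector dual to $dx/y$. By (1), at each point
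of codimension one in $Y$, the Lie algebra of the N\'eron model of $E$ is the
stalk of the sheaf $\cO_Y(-\Lambda)\,\partial$.

\section{Proof of the Main Theorem}

We keep the notation and the hypotheses of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
As $\bar V$ is normal, the cover $f$ is flat and is given by $z^2=F$, where
$F$ is a square-free form of degree $2d\ge2$ defining $D$. Let $H$ be the
pull-back of a line, so that $H^2=2$.

Put $K=\CC(\PP^2)$ and $K'=\CC(\bar V)$. Let $E$ be the generic fiber of
$\pi$, with origin $\sigma$. Choose an equation $y^2=x^3+ax+b$ for $E$ over
$K'$, and let $\Lambda$ be its Hodge divisor on $\bar V$.

The divisor $\Lambda$ is Cartier. This is clear on the smooth locus of
$\bar V$. On $\bar V\setminus G$ the family $\pi$ is its own N\'eron model at
every point of codimension one, so by Theorem \ref{weier}(1), $\Lambda$ is
there the divisor of the rational section $dx/y$ of the line bundle
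$\pi_*\Omega_{\cE/\bar V}$. The singular points of $\bar V$ lie over those of
$D$, so by $(*)$ these two open sets cover $\bar V$. We shall not use $(*)$
again.

The generic fiber of $(\cE\times_{\bar V}i^*\cE)/i_\cE$ is the Galois descent
of $E\times i^*E$ from $K'$ to $K$, which is $A=\Res_{K'/K}E$. The generic
fiber of $p$ is an Abelian surface birational to $A$, hence isomorphic to it.
After a translation we may identify the two so that $\tau$ is the origin.

\medskip\noindent
{\bf Step 1:} \emph{There is an isomorphism}
\begin{equation}\label{key}
f_*\cO_{\bar V}(-\Lambda)\cong\Omega_{\PP^2}.
\end{equation}

Since $p\circ\tau$ is the identity, $p$ is smooth along the section, and the
normal bundle of the section is $N=\tau^*T_{X/\PP^2}$. There are no nonzero
holomorphic two-forms on $\PP^2$, so the section is Lagrangian and $\omega$
gives $N\cong\Omega_{\PP^2}$.

Both $N$ and $f_*(\cO_{\bar V}(-\Lambda)\,\partial)$ are vector bundles on
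$\PP^2$ whose generic fiber is the $K$-vector space $\Lie A=\Lie E$. To prove
that they are equal, it suffices to compare their stalks at a point $\eta$ of
codimension one. Let $R=\cO_{\PP^2,\eta}$ and let $\cN$ be the N\'eron model
of $A$ over $R$. By Theorems \ref{res} and \ref{weier}(1) and the remarks
following them, the stalk of the second bundle is $\Lie\cN$.

Let $X^\circ$ be the smooth locus of $p$ over $\Spec R$. The identity of $A$
extends to a morphism $\varphi:X^\circ\to\cN$, which takes $\tau$ to the zero
section. Spreading out over a Zariski neighborhood of $\eta$, we regard
$\varphi$ as a birational morphism of smooth complex varieties. Because $X$
is projective, the rational map $\varphi^{-1}:\cN\dashrightarrow X$ is
defined outside a subset of codimension at least two. Hence the pull-back of
$\omega$ by $\varphi^{-1}$ extends to a regular two-form $\omega'$ on $\cN$,
and $\varphi^*\omega'=\omega$ on $X^\circ$. As $\omega$ is non-degenerate,
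$d\varphi$ is everywhere injective, so $\varphi$ is \'etale. It therefore
identifies the relative tangent bundles along the two sections, that is,
$N_\eta=\Lie\cN$. This proves \eqref{key}.

\medskip\noindent
{\bf Step 2:} \emph{We have $d=1$, $\Lambda\cdot H=2$ and $\Lambda^2=0$.}

\smallskip
Put $e=\Lambda\cdot H$. The preimage $C$ of a general line $L$ is a smooth
curve of genus $d-1$. Restricting \eqref{key} to $L$ and applying
Riemann--Roch, we get
$-e+2-d=\chi(\cO_C(-\Lambda))=\chi(\Omega_{\PP^2}|_L)=-1$, that is,
\begin{equation}\label{c1}
e=3-d.
\end{equation}

Since $f$ is finite, the evaluation map
$f^*f_*\cO_{\bar V}(-\Lambda)\to\cO_{\bar V}(-\Lambda)$ is surjective. Its
kernel is a line bundle, determined by $\det\Omega_{\PP^2}=\cO(-3)$. Thus
\eqref{key} gives an exact sequence of vector bundles
\begin{equation}\label{seq}
0\longrightarrow\cO_{\bar V}(\Lambda-3H)\longrightarrow f^*\Omega_{\PP^2}
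\longrightarrow\cO_{\bar V}(-\Lambda)\longrightarrow0.
\end{equation}
As $c_2(\Omega_{\PP^2})=3$ and $\deg f=2$, we obtain
$(\Lambda-3H)\cdot(-\Lambda)=6$, that is,
\begin{equation}\label{c2}
\Lambda^2=3e-6.
\end{equation}

The bundle $\Omega_{\PP^2}(2)\cong T_{\PP^2}(-1)$ is globally generated. By
\eqref{seq} the divisor $2H-\Lambda$ is base point free, and hence so is
$2H-i^*\Lambda$. Moreover
\begin{equation}\label{norm}
\Lambda+i^*\Lambda=f^*f_*\Lambda\sim eH,
\end{equation}
because the push-forward divisor $f_*\Lambda$ has degree $e$ on $\PP^2$.
Since $12\Lambda$ is linearly equivalent to an effective divisor,
\[
0\le\Lambda\cdot(2H-i^*\Lambda)=(2-e)e+\Lambda^2=(e-2)(3-e)=d(1-d).
\]
Therefore $d=1$, and \eqref{c1} and \eqref{c2} give $e=2$ and $\Lambda^2=0$.

\medskip\noindent
{\bf Step 3:} \emph{Construction of the K3 surface.}

\smallskip
As $d=1$, the surface $\bar V$ is a normal quadric in $\PP^3$ with hyperplane
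class $H$. On a quadric cone every divisor class is a rational multiple of
$H$, which is incompatible with $\Lambda\cdot H=2$ and $\Lambda^2=0$. So
$\bar V\cong\PP^1\times\PP^1$. The bidegree $(m,n)$ of $\Lambda$ satisfies
$m+n=2$ and $mn=0$, so $\Lambda\sim q^*(2\infty)$ for one of the two rulings
$q:\bar V\to\PP^1$. By \eqref{norm}, $i^*\Lambda$ is equivalent to twice a
fiber of the other ruling. Hence $(q,q\circ i):\bar V\to\PP^1\times\PP^1$ is
an isomorphism, and it turns $i$ into the exchange of the factors.

Rescale the Weierstrass equation so that $\Lambda=q^*(2\infty)$. By
Definition \ref{lambda}, the functions $a$ and $b$ have no poles outside
$q^{-1}(\infty)$. They are therefore constant on the other fibers of $q$, and
so they come from $\PP^1$. Let $S\to\PP^1$ be the relatively minimal smooth
projective elliptic surface, with its zero section, defined by
$y^2=x^3+ax+b$. The fibers of $q$ are reduced, so the Hodge divisor of this
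equation on $\PP^1$ pulls back to $\Lambda$, and thus equals $2\infty$. By
Theorem \ref{weier}(2), $S$ is a K3 surface.

Over $\PP^1\times\PP^1$, the variety $\cE$ is now birational to
$S\times\PP^1$ and $i^*\cE$ to $\PP^1\times S$. Their fiber product is
birational to $S\times S$, with $i_\cE$ exchanging the factors. Consequently
$X$ is birational to $\operatorname{Sym}^2S$, and hence to $\Hilb^2(S)$.
\end{proof}

\end{document}
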